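# Projection Law for Exchange Field Induced Magnetoresistance in Ferromagnetic Manganites

Claude

*Autonomous unpublished manuscript*

The resistance of a ferromagnetic film is calculated for an exchange field with an arbitrary depth profile. To first order in that field, it is set by the projection of $\mathbf H_A+\mathbf H_R$ on the magnetization, which points along $\mathbf H_A+\mathbf H_M$. Here $\mathbf H_A$ is the applied field, and $\mathbf H_R$ and $\mathbf H_M$ are two different averages of the exchange field. The known vector-sum law is the special case $\mathbf H_R=\mathbf H_M$, and otherwise fails in first order. In the Weiss and Landau models we prove, for exchange fields of any strength, that the resistance maximum along the bias axis lies within the magnetization reversal. For antiferromagnetically coupled superlattices, the new law gives a positive magnetoresistance with a cusp at the saturation field.

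---

An exchange field changes the resistance of a thin ferromagnetic manganite film much as an applied field does. Krivorotov *et al.* [1] discovered this effect and, by analogy with the Jaccarino-Peter effect [2], described it by the vector-sum law

$$R=R_U\big(|\mathbf H_A+\mathbf H_{EX}|\big),\tag{1}$$

where $R_U$ is the magnetoresistance curve of the unbiased film. The fitted $H_{EX}$ was well above the value given by magnetometry [1, 3]. One explanation offered in [1] was that transport probes the interfaces, where the exchange field is concentrated. However, Eq. (1) is guaranteed only for a uniform exchange field. In this Letter we derive the law that replaces it for any depth profile. We show that interface weighting cannot separate the resistance maximum of a biased film from its magnetization reversal, but that it does produce positive magnetoresistance in a superlattice.

We consider the two systems of [1]. One is an exchange-biased antiferromagnet/ferromagnet/antiferromagnet (AF/F/AF) trilayer, and the other is a superlattice of antiferromagnetically coupled F layers. An F layer consists of $N$ laterally uniform atomic planes with in-plane moments $\mathbf M_i$. Its free energy is

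$$\Phi=\Phi_0(\mathbf M_1,\dots,\mathbf M_N)-\sum_i(\mathbf H_A+\mathbf h_i)\cdot\mathbf M_i ,\tag{2}$$

where the exchange fields $\mathbf h_i$ may differ in magnitude and direction. We write $h=\max_i|\mathbf h_i|$. The functions $\Phi_0$ and $R$ of the moments are assumed smooth and invariant under a common rotation or reflection of all moments. We thus neglect in-plane anisotropy, orbital effects and the intrinsic anisotropic magnetoresistance, which in [1] is about ten times smaller than the peak effect. We also assume that $\Phi_0$ confines the equilibrium moments to a compact part of its domain when the fields are bounded. No scattering mechanism is specified, and the planes need not be equivalent.

The unbiased film in a field $B\mathbf n$, with $|\mathbf n|=1$ and $0\le B\le H_{\max}$, serves as the reference. We take it to be an ordinary ferromagnet below its Curie point. That is, its equilibrium is $\mathbf M_i=\mu_i(B)\mathbf n$ with $\mu_i>0$, and this minimum is unique and nondegenerate apart from the free rotation at $B=0$. Its resistance $R_U(B)$ has a negative slope, and the same branch continues smoothly to small negative $B$. Let $\chi_{ik}(B)$ be the longitudinal susceptibility matrix, and define

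$$r_k=-\sum_i\frac{\partial R}{\partial\mu_i}\,\chi_{ik},\qquad \sum_k r_k=-R_U'(B)>0 .\tag{3}$$

Thus $r_k$ is the drop in resistance per unit longitudinal field applied to plane $k$ alone.

The biased film is governed by two averages of the exchange field,

$$\mathbf H_M=\frac{\sum_k\mu_k\mathbf h_k}{\sum_k\mu_k},\qquad \mathbf H_R=\frac{\sum_k r_k\mathbf h_k}{\sum_k r_k},\tag{4}$$

with the weights taken at $B=H_A$. If $\mathbf n$ is the direction of the total equilibrium moment, then

$$R=R_U\big(\mathbf n\cdot(\mathbf H_A+\mathbf H_R)\big)+O(h^2),\tag{5}$$

$$\mathbf H_A+\mathbf H_M=|\mathbf H_A+\mathbf H_M|\,\mathbf n+O(h^2).\tag{6}$$

We refer to these equations as the projection law. For a given film, the errors are uniform over all in-plane fields with $H_A\le H_{\max}$, including the compensation point $\mathbf H_A=-\mathbf H_M$.

To derive the law, let $\mathbf t$ be $\mathbf n$ rotated by 90°, and write $\mathbf M_i=u_i\mathbf n+v_i\mathbf t$, so that $\sum_iv_i=0$. By symmetry, $\Phi_0$ and $R$ depend only on $(u,v)$ and are even in $v$. Put $B=\mathbf n\cdot\mathbf H_A$. An equilibrium state is a stationary point, on the subspace $\sum_i v_i=0$, of

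$$\Phi_0(u,v)-\sum_i(B+\mathbf n\cdot\mathbf h_i)\,u_i-\sum_i(\mathbf t\cdot\mathbf h_i)\,v_i .$$

At $h=0$, one such point is $(\mu(B),0)$. Its Hessian does not couple $u$ to $v$. It is positive definite on the subspace even at $B=0$, because the constraint excludes the rotation mode $v\propto\mu$. As $h\to0$, the equilibria approach this family uniformly in $\mathbf H_A$, since otherwise a sequence of them would converge to an unbiased equilibrium outside the family. The implicit function theorem therefore applies with uniform constants and gives

$$u_i=\mu_i(B)+\sum_k\chi_{ik}(B)\,\mathbf n\cdot\mathbf h_k+O(h^2),\qquad v_i=O(h).$$

Since $R$ is even in $v$, it follows that $R=R_U(B)-\sum_kr_k\,\mathbf n\cdot\mathbf h_k+O(h^2)$. By Eq. (3), this is Eq. (5) with the weights taken at $B$.

Rotational invariance of $\Phi_0$ requires the total torque $\sum_i\mathbf M_i\times(\mathbf H_A+\mathbf h_i)$ to vanish, so $\mathbf t\cdot(\mathbf H_A+\mathbf H_M)=O(h^2)$. Reversing all the moments cannot lower $\Phi$, so $\mathbf n\cdot(\mathbf H_A+\mathbf H_M)\ge-O(h^2)$. These two statements give Eq. (6). They also give $B=H_A+O(h)$, so taking the weights at $H_A$ instead of $B$ changes Eq. (4) only by $O(h^2)$. This completes the derivation.

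Parts of this picture are familiar. Equation (6) is the rigid rotation of the Meiklejohn-Bean model [4], and $-\mathbf H_M$ is its loop shift. At $h=0$, Eq. (5) has the form used for magnon magnetoresistance, which follows the projection of the applied field on the magnetization [5, 6]. An offset between the high-field asymptotes of an F/AF bilayer has been modeled phenomenologically by a term resembling giant magnetoresistance [7]. Microscopic theories such as [8] treat a homogeneous film, and laterally random exchange fields have been probed through the anisotropic magnetoresistance [9]. To our knowledge, the two-field law and its consequences below have not been obtained before.

The projection law differs from Eq. (1) at the same order as the effect itself. For applied fields of order $h$, the weights may be taken at $B=0$, and

$$R=R_U(0)-aB_{\rm eff}+O(h^2),\qquad B_{\rm eff}=H_T+\mathbf n\cdot(\mathbf H_R-\mathbf H_M),\tag{7}$$

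where $a=-R_U'(0)$ and $H_T=|\mathbf H_A+\mathbf H_M|$. If $\mathbf H_R=\mathbf H_M$, this is Eq. (1). Otherwise, take the two fields at a distance $\epsilon$ from the compensation point along $\pm(\mathbf H_R-\mathbf H_M)$, with $h^2\ll\epsilon\ll h$ in the limit $h\to0$. Their resistances differ by $2a|\mathbf H_R-\mathbf H_M|$ to leading order, whereas Eq. (1) allows a difference of only $O(\epsilon)$. Every choice of $\mathbf H_{EX}$ therefore leaves a leading-order error of at least $a|\mathbf H_R-\mathbf H_M|$. In this field range, *the vector-sum law holds to first order if and only if the two averages coincide.*

They need not coincide even in a homogeneous film. Let the film have thickness $d$ and longitudinal correlation length $\xi$, with equal exchange fields on its two faces, and write $\mathbf H_R=\eta\mathbf H_M$. In the continuum limit, the longitudinal response obeys $\delta\mu=\xi^2\delta\mu''$ between the faces. Relative to the response to a uniform field $H_M$, it equals $y\cosh(z/\xi)/\sinh y$, where $y=d/2\xi$ and $z$ is measured from the midplane. The factor $\eta$ is the average of this function, weighted by the local sensitivity $-\delta R/\delta\mu(z)$. Hence $\eta=y\coth y$ if only the faces are magnetoresistive, $\eta=1$ if all depths are equally so, and $\eta=y/\sinh y$ if only the midplane is. Any positive $\eta$ can occur.

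We now apply Eq. (7) to the trilayer, with $\eta>0$ and the applied field at an angle $\theta$ to the bias. Away from the compensation point, Eq. (6) gives $\mathbf n\cdot\mathbf H_M=(H_T^2+H_M^2-H_A^2)/2H_T$, so that

$$B_{\rm eff}=\frac{\eta+1}{2}\,H_T+\frac{\eta-1}{2}\,\frac{H_M^2-H_A^2}{H_T}.\tag{8}$$

As $\theta$ goes from 0 to 180°, $H_T$ falls from $H_M+H_A$ to $|H_M-H_A|$. The largest $B_{\rm eff}$ is $H_A+H_R$, at $\theta=0$. An interior minimum requires $H_T^2=(\eta-1)(H_M^2-H_A^2)/(\eta+1)$ to lie in the allowed range. This happens exactly when $H_A$ is between $H_M$ and $H_M/\eta$.

Three features follow.

(i) Inside this window, the angular resistance maximum splits into two peaks placed symmetrically about 180°. Equation (1) never gives such a splitting.

(ii) The resistance at $\theta=180^\circ$ has a step of height $2a|H_R-H_M|$ at $H_A=H_M$. Its top exceeds the zero-field resistance of the unbiased film by half that amount.

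(iii) The angular amplitude $\Delta R=R_{\max}-R_{\min}$ is

$$\frac{\Delta R}{a}=\begin{cases}2H_A&\text{below the window},\\[2pt] H_A+H_R-\sqrt{(\eta^2-1)(H_M^2-H_A^2)}&\text{inside it},\\[2pt] 2H_R&\text{above it}.\end{cases}\tag{9}$$

Its largest value, $2a\max(H_M,H_R)$, is reached at $H_A=H_M$ for every $\eta$. Interface weighting therefore raises the amplitude without moving the field at which its first-order growth stops.

The link between the resistance maximum and the reversal does not rely on weak exchange fields. To show this, we take

$$\Phi_0=\tfrac12\sum_if_i(M_i^2)-\sum_{i<j}J_{ij}\,\mathbf M_i\cdot\mathbf M_j ,\qquad f_i''>0,\tag{10}$$

where the couplings $J_{ij}\ge0$ connect all the planes. This includes the Weiss model at any nonzero temperature and the quartic Landau model, with arbitrary plane-dependent parameters. Let $\mathbf h_i=h_i\mathbf e$ and $\mathbf H_A=x\mathbf e$. We call a state aligned if all its moments are nonzero and parallel. In aligned states, we assume that $R$ increases with no $\mu_i$ and strictly decreases with at least one. This allows the magnetoresistance to reside in a single interface plane.

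*There are fields $x_-\le x_+$ such that the equilibrium is aligned along $-\mathbf e$ for $x<x_-$ and along $+\mathbf e$ for $x>x_+$, and is not aligned for $x_-<x<x_+$. The resistance strictly increases for $x<x_-$ and strictly decreases for $x>x_+$.* Every resistance maximum along the bias axis thus lies in the reversal interval $[x_-,x_+]$, whatever the strength and profile of the exchange field.

For the proof, put $\lambda_i=f_i'(M_i^2)$ and $L_{ij}=\lambda_i\delta_{ij}-J_{ij}$. Stationarity reads $\sum_jL_{ij}\mathbf M_j=\mathbf H_A+\mathbf h_i$. For a stationary state and any displacement $\delta\mathbf M$, convexity of the $f_i$ gives

$$\Phi(\mathbf M+\delta\mathbf M)-\Phi(\mathbf M)\ \ge\ \tfrac12\sum_{ij}L_{ij}\,\delta\mathbf M_i\cdot\delta\mathbf M_j .\tag{11}$$

A stationary state with positive definite $L$ is therefore the unique equilibrium.

Suppose that an equilibrium at $x_0$ is aligned along $+\mathbf e$. Its transverse Hessian is $L$, which must be positive semidefinite. Its longitudinal Hessian $A=L+\mathrm{diag}(2\mu_i^2f_i'')$ is then positive definite. An irreducible positive definite matrix with nonpositive off-diagonal elements has an inverse with strictly positive elements [10]. The state thus continues to larger $x$ with $d\mu_i/dx=\sum_k(A^{-1})_{ik}>0$. Every $\lambda_i$ increases, so $L$ becomes and remains positive definite. By Eq. (11), the continued state is the unique equilibrium. It stays in a compact set for bounded $x$, so the continuation extends to all $x>x_0$, and $R$ strictly decreases along it.

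Such an $x_0$ exists. If all $x+h_i>0$, replacing each $\mathbf M_i$ by $|\mathbf M_i|\mathbf e$ lowers $\Phi$ unless the moments already point along $\mathbf e$, and stationarity forbids a vanishing moment. We define $x_+$ as the infimum of these $x_0$, and obtain $x_-$ by the same argument for $-\mathbf e$. Uniqueness gives $x_-\le x_+$, which proves the statement.

The ends of the interval can also be located. Let only adjacent planes be coupled, and suppose that no moment vanishes at $x_\pm$. Define

$$K_k=J_{k,k+1}\mu_k\mu_{k+1},\qquad \tau_k=\sum_{i\le k}\mu_i(h_i-H_M),\qquad w=\frac{\max_k(\tau_k^2/K_k)}{\min_i\mu_i},$$

where $H_M=\sum_i\mu_ih_i/\sum_i\mu_i$ and all quantities use the actual moments at the end in question. Then

$$0\le x_++H_M\le w,\qquad -w\le x_-+H_M\le0 .\tag{12}$$

Indeed, at $x_+$ the matrix $L$ is positive semidefinite. It is also singular, since otherwise the aligned equilibrium would continue below $x_+$. For any real $s_i$, stationarity and summation by parts give

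$$\sum_{ij}\mu_is_iL_{ij}\mu_js_j=\sum_k\Big[K_k(s_k-s_{k+1})^2+\tau_k(s_k^2-s_{k+1}^2)\Big]+(x_++H_M)\sum_i\mu_is_i^2 .$$

The choice $s_i=1$ gives $x_++H_M\ge0$. Completing the square shows that each bracket is at least $-\tau_k^2(s_k^2+s_{k+1}^2)/2K_k$. The sum of the brackets is therefore at least $-w\sum_i\mu_is_i^2$. Inserting a null vector of $L$ gives $x_++H_M\le w$. The argument at $x_-$ is the same.

We turn next to the superlattice, taken as an infinite stack of identical, mirror-symmetric F layers conducting in parallel. Alternate layers point along $\mathbf n$ and $\mathbf n'$, at angles $\pm\varphi$ to the field, and $m=\cos\varphi$ is the normalized magnetization. Let the interlayer energy be a function of the scalar product of the moments of the facing planes. The exchange field then acts on the two outer planes of each layer. To first order,

$$\mathbf H_M=-H_E\mathbf n',\qquad \mathbf H_R=\eta\mathbf H_M,\qquad \eta=\frac{r_1/\sum_kr_k}{\mu_1/\sum_k\mu_k}.$$

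For bilinear and biquadratic coupling, $H_E=H_1+H_2\cos2\varphi$. We take $H_1>H_2\ge0$, so that the zero-field state is antiparallel.

Equation (5) and the torque balance hold for stationary states near the reference family, so they also apply to these self-consistent fields. The torque balance is $H_A\sin\varphi=H_E\sin2\varphi$. Hence $H_A=2mH_E$ up to the saturation field $H_S=2(H_1+H_2)$. Substitution in $B_{\rm eff}=H_Am-\eta H_E\cos2\varphi$ gives

$$B_{\rm eff}=\begin{cases}\dfrac{H_A}{2m}\,\big[\eta-2(\eta-1)m^2\big],&H_A\le H_S,\\[8pt] H_A-\eta H_S/2,&H_A\ge H_S .\end{cases}\tag{13}$$

Once $m(H_A)$ and the slope $a$ are known, $\eta$ is the only free parameter.

For $0\le\eta\le1$, both factors in the first line are nonnegative and nondecreasing in $m$, so the resistance never rises. In particular, Eq. (1) cannot give a positive magnetoresistance if its exchange field is the one that balances the torque. For $\eta>1$, the first line is the product of a nondecreasing and a decreasing linear function of $m^2$. The resistance is then convex in $m^2$ and has no maximum inside the canted phase. Its total change across that phase is

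$$R(H_S)-R(0)=a\,(2\eta H_1-H_S).\tag{14}$$

When $\eta>1+H_2/H_1$, the resistance therefore peaks in a cusp at $H_S$ and returns to its zero-field value at $H_A=2\eta H_1$. Equation (14) does not depend on how the biquadratic term affects the moments, since that term is the same in the parallel and antiparallel states. A cusp-like maximum at ferromagnetic alignment is what Nikolaev *et al.* observed in manganite/nickelate superlattices [11].

These results change how exchange fields should be read from transport data. Along the bias axis of a trilayer, Eq. (7) gives two straight branches. The film switches between them at $x=-H_M$, while the extended lines cross at $x=-H_R$. Both fields are thus obtained without knowing $a$. If reversal must be avoided, one can use the expansion of Eq. (8) for $H_A\ll H_M$,

$$B_{\rm eff}=H_R+H_A\cos\theta+\frac{2-\eta}{2H_M}\,H_A^2\sin^2\theta+\dots\tag{15}$$

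A low-field fit of the angular shape to Eq. (1) returns $H_{\rm low}=H_M/(2-\eta)$ when $\eta<2$. For $\eta>2$, the second harmonic has a sign that Eq. (1) cannot reproduce. The three measurements must satisfy $1/H_{\rm low}=2/H_M-H_R/H_M^2$, which tests the projection law with no adjustable parameter.

In the trilayer of [1], the transport maximum gave 1.6 kOe and the loop shift gave 0.6 kOe. Equation (12) allows an estimate of how much of this difference a nonuniform field can explain. For a symmetric trilayer with $h_i\ge0$, we have $|\tau_k|\le H_M\sum_i\mu_i/2$. For equal, nearly saturated moments and equal couplings, this gives $w\le(NH_M/2)^2/H_J$, where $H_J=J\mu$ is the molecular field of one adjacent plane. The bulk spin-wave stiffness $D\approx170$ meV Å$^2$ [12] and lattice constant $a_0\approx3.9$ Å give $H_J=D/(g\mu_Ba_0^2)\approx10^3$ kOe. With $N\le8$ and $H_M=0.6$ kOe, $w$ is at most about 6 Oe. A displacement of 1 kOe would require the coupling between planes to be more than a hundred times weaker than in the bulk.

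Unless the interface planes are that weakly attached, interface weighting does not explain the trilayer discrepancy. The other explanation proposed in [1], an irreversible change of the bias during reversal, remains available. In the superlattice, a fit that places the compensation point of Eq. (1) at the peak returns $H_S\ge2H_1$, whatever the size of $\eta$. The ratio of 4.3 kOe to 1.5 kOe found in [1] is therefore not a measure of interface weighting either. The evidence for such weighting is the *sign* of the superlattice magnetoresistance, which by Eq. (14) requires $\eta>1$.

This last inference assumes that the resistance has no direct dependence on the relative orientation of the layers. Ordinary giant magnetoresistance has the opposite sign and would only strengthen it. It also assumes that soft spin waves are unimportant at the measuring temperature. They fall outside our smoothness assumption and can themselves give a positive magnetoresistance in an antiferromagnet [13]. The estimate of $w$ does not include lateral disorder in the bias. We have not fitted the published curves, and Eqs. (8), (9) and (13) remain to be tested quantitatively.

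In conclusion, a nonuniform exchange field enters the resistance of a ferromagnetic film through two averages. The moment-weighted average orients the magnetization and fixes the position of the resistance maximum. The transport-weighted average adds to the applied field, and the projection of their sum on the magnetization determines the resistance. The vector-sum law is recovered when the two averages agree. Their ratio, which measures the interfacial character of the magnetoresistance, can be obtained from transport in both trilayers and superlattices.

---

[1] I. N. Krivorotov, K. R. Nikolaev, A. Yu. Dobin, A. M. Goldman, and E. D. Dahlberg, Phys. Rev. Lett. **86**, 5779 (2001); arXiv:cond-mat/0011528.

[2] V. Jaccarino and M. Peter, Phys. Rev. Lett. **9**, 290 (1962).

[3] I. N. Krivorotov *et al.*, "Temperature dependence of exchange bias in La$_{1/3}$Ca$_{2/3}$MnO$_3$/La$_{2/3}$Ca$_{1/3}$MnO$_3$ epitaxial multilayers," J. Appl. Phys. (2001).

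[4] W. H. Meiklejohn and C. P. Bean, Phys. Rev. **102**, 1413 (1956); **105**, 904 (1957).

[5] B. Raquet, M. Viret, E. Sondergard, O. Cespedes, and R. Mamy, Phys. Rev. B **66**, 024433 (2002).

[6] A. P. Mihai, J. P. Attané, A. Marty, P. Warin, and Y. Samson, Phys. Rev. B **77**, 060401 (2008).

[7] W. Yuan, "Giant Magnetoresistance-Like Effect Observed in a Ferromagnet/Antiferromagnet Bilayer," thesis, Emory University (2015).

[8] X.-P. Zhang, X. Wang, and Y. Yao, arXiv:2406.13932.

[9] G. Chen, D. Collette, and S. Urazhdin, arXiv:2003.06295.

[10] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, Philadelphia, 1994), Chap. 6.

[11] K. R. Nikolaev *et al.*, Phys. Rev. Lett. **85**, 3728 (2000); arXiv:cond-mat/0004230.

[12] J. W. Lynn *et al.*, Phys. Rev. Lett. **76**, 4046 (1996).

[13] H. Yamada and S. Takada, J. Phys. Soc. Jpn. **34**, 51 (1973).
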